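\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\def\Om{\Omega}
\def\RR{\mathbb{R}}
\def\II{\mathbf{I}_1}
\def\bA{\mathbb{A}}
\def\bB{\mathbb{B}}

\begin{document}
\title{Uniqueness and non-uniqueness of small solutions to Riccati type equations with measure data: the case $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirichlet problem for $-\Delta_p u=|\nabla u|^q+\mu$ has a small solution when the measure $\mu$ is dominated by a small multiple of a Bessel capacity, and this condition is sharp. For $p=2$ the small solution is unique for every $q>1$. We show that for $1<p<2$ there is a threshold at $q=p$. If $1\leq q\leq p$, the small solution is unique and increases with $\mu$; for $q<p$ we assume slightly more integrability of the Riesz potential of $\mu$. If $q>p$, then in every dimension $n\geq2$ there are arbitrarily small data, smooth away from one point, which admit a continuum of arbitrarily small solutions.
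\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper takes up the question of uniqueness for the Riccati type equation
\begin{equation}\label{Riccati}
\left\{\begin{array}{rcll}
-{\rm div}(A(x,\nabla u))&=&|\nabla u|^q+\mu &\text{in }\Om,\\
u&=&0&\text{on }\partial\Om.
\end{array}\right.
\end{equation}
Here $\Om\subset\RR^n$, $n\geq 2$, is bounded and open, $\mu$ is a finite signed measure, and the model operator is $\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$. The solvability of \eqref{Riccati} is governed by a capacity. This was discovered by Hansson, Maz'ya and Verbitsky \cite{HMV} for $p=2$. It was extended to $p>2-\frac1n$ by Phuc \cite{Ph}, and to the remaining exponents by Nguyen and Phuc \cite{NP1,NP2,NP3}. For $p\neq2$ these proofs rest on Schauder's fixed point theorem, and they do not say whether $\mu$ determines the solution that is found. We show that for $1<p<2$ the answer changes at $q=p$.

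Throughout the paper $1<p<2$ and $q\geq1$, and $A$ is a Carath\'eodory function such that
\begin{equation}\label{condi}
|A(x,\xi)|\leq\Lambda|\xi|^{p-1},\qquad
\langle A(x,\xi)-A(x,\zeta),\xi-\zeta\rangle\geq\Lambda^{-1}\frac{|\xi-\zeta|^2}{(|\xi|+|\zeta|)^{2-p}}.
\end{equation}
A \emph{solution} of \eqref{Riccati} is a function $u$ with $|\nabla u|\in L^q(\Om)$ which is a renormalized solution, in the sense of \cite{DMOP}, for the datum $|\nabla u|^q+\mu$. Since $q\geq1$, it belongs to $W_0^{1,1}(\Om)$. We denote by $\mathfrak M_0(\Om)$ the finite measures that vanish on sets of zero $p$-capacity.

For $\sigma>1$ and a compact set $K\subset\RR^n$, let
$${\rm Cap}_{1,\sigma}(K)=\inf\Big\{\int_{\RR^n}(|\nabla\varphi|^\sigma+|\varphi|^\sigma)\,dx:\ \varphi\in C_0^\infty(\RR^n),\ \varphi\geq\chi_K\Big\}.$$
For a measure or a function $\nu$ on $\Om$, extended by zero, we put
$$[\nu]_\sigma=\sup_K\frac{|\nu|(K)}{{\rm Cap}_{1,\sigma}(K)},\qquad \II\nu(x)=\int\frac{d\nu(y)}{|x-y|^{n-1}}.$$
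Two exponents will be used:
\begin{equation}\label{st}
s=\frac{q}{q-p+1},\qquad t=\frac{2q-p}{q-p+1}.
\end{equation}
Note that $s'=\frac{s}{s-1}=\frac q{p-1}$ and $1\leq t<2$, and that $t\leq s$ if and only if $q\leq p$.

In this notation, the existence theorems quoted above assume that $[\mu]_s$ is small, and they produce a solution with a bound on $[|\nabla u|^q]_s$. Uniqueness can only be expected among solutions for which the latter quantity is small. Indeed, if $s<n$ and $\mu=0$, the $p$-Laplace problem in a ball has a nonzero radial solution with $|\nabla u|^{q-p+1}=(n-s)/|x|$. For the Laplacian in a smooth domain, smallness is enough for every $q>1$. Two solutions then satisfy
$$|\nabla(u-v)|\leq C\,\II\big((|\nabla u|+|\nabla v|)^{q-1}|\nabla(u-v)|\big),$$
and the operator on the right is a contraction of $L^q(\Om)$. No such linear bound is available when $p\neq2$.

Our first result is a comparison principle. It requires no regularity of the domain or of the coefficients.

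\begin{theorem}\label{comp}
Let $u_1,u_2$ be solutions of \eqref{Riccati} with data $\mu_1\leq\mu_2$, and let $\theta>1$. There is $\delta_0=\delta_0(n,p,q,\Lambda,\theta,{\rm diam}(\Om))>0$ such that $u_1\leq u_2$ in each of the following cases.

{\rm (i)} $1\leq q<p$, $[|\nabla u_i|^q]_s\leq\delta_0$ and $|\nabla u_i|\in L^{\theta q}(\Om)$ for $i=1,2$, and either $A(x,\xi)=|\xi|^{p-2}\xi$ or $\mu_1,\mu_2\in\mathfrak M_0(\Om)$.

{\rm (ii)} $q\geq p$ and $[|\nabla u_i|^{2q-p}]_t\leq\delta_0$ for $i=1,2$.
\end{theorem}

For $q\leq p$, the smallness required here is the one that the existence theory provides. This leads to the following theorem, in which $\mu$ is allowed to charge sets of zero $p$-capacity when $q<p$.

\begin{theorem}\label{well}
Let $1<p<2$, $1\leq q\leq p$ and $r>s'$. Suppose that $A(x,\xi)=|\xi|^{p-2}\xi$ and that $\Om$ is a bounded $C^{1,\alpha}$ domain. There are $c_0,\delta_0,C>0$, depending on $n,p,q,r,\Om$, with the following property. Assume that
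\begin{equation}\label{capcondi}
[\mu]_s\leq c_0,
\end{equation}
and, if $q<p$, that $\II|\mu|\in L^r(\Om)$. Then \eqref{Riccati} has exactly one solution with $[|\nabla u|^q]_s\leq\delta_0$. This solution satisfies $|\nabla u|^{p-1}\leq C\,\II|\mu|$ a.e., and it is a nondecreasing function of $\mu$.
\end{theorem}

For $q>p$, Theorem \ref{comp} asks for control of $|\nabla u|^{2q-p}$, whereas \eqref{capcondi} only controls $|\nabla u|^q$. Our main result says that this gap is real for every $q>p$.

\begin{theorem}\label{main}
Let $n\geq2$, $1<p<2$ and $q>p$. Suppose that $A(x,\xi)=|\xi|^{p-2}\xi$ and $\Om=B_1(0)$. For every $\delta\in(0,1)$ there exist a function $\mu\in L^1(B_1)$, a number $\tau_0>0$, and solutions
$$u_\tau\in W_0^{1,q}(B_1)\cap C(\overline{B_1}),\qquad |\tau|\leq\tau_0,$$
of \eqref{Riccati} with this same datum $\mu$, such that $u_\tau(0)=u_0(0)+\tau$ and
\begin{equation}\label{small}
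[\mu]_s\leq\delta,\qquad [|\nabla u_\tau|^q]_s\leq C(n,p,q)\,\delta^{s'}.
\end{equation}
Moreover, $\mu$ and $u_\tau$ are smooth in $\overline{B_1}\setminus\{0\}$, the functions $|x|^s\mu$ and $|x|^s|\nabla u_\tau|^q$ are bounded, and $u_\tau-u_0$ is Lipschitz.
\end{theorem}

\begin{remark}
In Theorem \ref{main} we have $1<s<n$ and $\II|\mu|\leq C|x|^{1-s}$. Hence $\II|\mu|\in L^r(B_1)$ for $s'<r<\frac n{s-1}$, and the statement of Theorem \ref{well} is false for every $q>p$. The norm of $\nabla u_\tau$ in the Marcinkiewicz space $L^{n(q-p+1),\infty}$ is finite. By Theorem \ref{comp}(ii), two solutions that are small in this space coincide. Thus the failure of uniqueness appears only when smallness is measured in the sharp, capacitary way.
\end{remark}

\begin{remark}
We do not decide whether the condition $\II|\mu|\in L^r(\Om)$ can be dropped from Theorem \ref{well}, or whether $\mu$ can be taken nonnegative in Theorem \ref{main}. The range $p-1<q<1$ is not treated.
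\end{remark}

There is a large literature on comparison principles for equations with gradient terms, mostly for data in Lebesgue spaces; see \cite{BP,Po,BDMP,LP}. For large singular solutions, see \cite{ADP}. The use of truncations of $u_1-u_2$ in Theorem \ref{comp} is classical in that literature. For measures that are singular with respect to the $p$-capacity we rely on the recent uniqueness theorem for $-\Delta_pu=\mu$ \cite{U1,U2}. The existence part of Theorem \ref{well} is not new (see \cite{NP3}), and we include its short proof in order to track the size of the solution.

The mechanism behind Theorem \ref{main} is as follows. Since $p<2$, the linearization of $\Delta_p$ at $u$ has a very large conductivity where $|\nabla u|$ is small. We surround the origin by such conducting shells. Consecutive shells almost touch along a Cantor set whose codimension lies between $s$ and $p$, which is possible exactly when $q>p$. As the codimension is less than $p$, nearly all the flux of the linearized equation passes through these contacts, and there the gradient term multiplies it by a fixed factor greater than one. As the codimension exceeds $s$, we can put as many contacts in series as we like without enlarging $[\mu]_s$. The flux can then grow out of nothing at the origin. The picture of nearly touching conductors is borrowed from the theory of high contrast composites \cite{BKN}, and the use of principal eigenfunctions from the theory of periodic operators \cite{Pi}.

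Section \ref{sec-2} contains the estimates needed for Theorem \ref{comp}. Theorems \ref{comp} and \ref{well} are proved in Section \ref{sec-3}, and Theorem \ref{main} in Section \ref{sec-4}, which is independent of the other two.

\section{Comparison estimates}\label{sec-2}

In this section and the next, constants may depend on ${\rm diam}(\Om)$. We first recall some trace inequalities. Let $b\geq0$ be a function on $\Om$ with $[b^m]_m\leq\delta$ for some $m>1$. If $\sigma=m$, or if $1<\sigma<\min\{m,n\}$, then
\begin{equation}\label{trace}
\|b\,\II g\|_{L^\sigma(\Om)}\leq C\delta^{1/m}\|g\|_{L^\sigma(\Om)}.
\end{equation}
For $\sigma=m$ this is the capacitary strong type inequality; see \cite[Chapter 7]{AH}. In the other case, the condition $[b^m]_m\leq\delta$ applied to balls, together with H\"older's inequality, gives $\int_{B_\rho}b^{m_1}\leq C\delta^{m_1/m}\rho^{n-m_1}$ for all balls, where $m_1=\min\{m,n\}$. Then \eqref{trace} is the Fefferman--Phong inequality; see \cite[Theorem 1]{SW}.

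It follows that, for $\varphi\in W^{1,\sigma}(\RR^n)$ vanishing outside $\Om$,
\begin{equation}\label{trace2}
\|b\varphi\|_{L^\sigma(\Om)}\leq C\delta^{1/m}\|\nabla\varphi\|_{L^\sigma(\Om)}.
\end{equation}
By \cite{MZ}, \eqref{trace2} holds for $\sigma=1$ as well, because $\int_{B_\rho}b\leq C\delta^{1/m}\rho^{n-1}$.

Next we recall two facts on renormalized solutions of
\begin{equation}\label{basic}
-{\rm div}(A(x,\nabla u))=\nu\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om.
\end{equation}

\smallskip
\noindent{\bf Uniqueness.} The renormalized solution is unique if $\nu\in\mathfrak M_0(\Om)$ \cite{BGO,DMOP}. If $A(x,\xi)=|\xi|^{p-2}\xi$, it is unique for every finite signed measure $\nu$ \cite{U1,U2}.

\smallskip
\noindent{\bf Stability} \cite[Theorem 3.4]{DMOP}. Let $u_j$ be renormalized solutions with data $\nu_j$. Suppose that $\nu_j=\rho_j*\nu$ for a sequence of standard mollifiers, or that $\nu_j=\nu+f_j$ with $f_j\to0$ weakly in $L^1(\Om)$. Then, along a subsequence, $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e., where $u$ is a renormalized solution of \eqref{basic}.

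\smallskip
We write $T_k(y)=\max\{\min\{y,k\},-k\}$. A product $G^{p-2}|\nabla\varphi|^2$ is understood to be zero where $\nabla\varphi=0$.

\begin{lemma}\label{energy}
Let $u_1,u_2$ be solutions of \eqref{Riccati} with data $\mu_1\leq\mu_2$. Assume that $A(x,\xi)=|\xi|^{p-2}\xi$ or that $\mu_1,\mu_2\in\mathfrak M_0(\Om)$. Put $w=u_1-u_2$ and $G=|\nabla u_1|+|\nabla u_2|$. Then for every $k>0$,
$$\int_{\{0<w<k\}}G^{p-2}|\nabla w|^2\,dx\leq q\Lambda\int_\Om G^{q-1}|\nabla w|\,T_k(w^+)\,dx<\infty.$$
\end{lemma}

\begin{proof}
Let $f_i=|\nabla u_i|^q$, and let $u_{i,j}\in W_0^{1,p}(\Om)$ solve \eqref{basic} with datum $\rho_j*(\mu_i+f_i)$. By stability and uniqueness, $u_{i,j}\to u_i$ and $\nabla u_{i,j}\to\nabla u_i$ a.e. along a subsequence. Test the difference of the two equations with $T_k(w_j^+)$, where $w_j=u_{1,j}-u_{2,j}$. Since $\mu_1\leq\mu_2$, \eqref{condi} gives
$$\int_{\{0<w_j<k\}}\frac{|\nabla w_j|^2}{(|\nabla u_{1,j}|+|\nabla u_{2,j}|)^{2-p}}\,dx\leq\Lambda\int_\Om\big(\rho_j*(f_1-f_2)\big)\,T_k(w_j^+)\,dx.$$
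We let $j\to\infty$, using Fatou's lemma on the left. It remains to note that $|f_1-f_2|\leq qG^{q-1}|\nabla w|\leq qG^q$.
\end{proof}

The next lemma is a Hardy inequality for the degenerate weight $G^{p-2}$. It is here that the exponent $2q-p$ appears.

\begin{lemma}\label{hardy}
Let $G\geq0$. Assume that $[G^q]_s\leq\delta$ if $q<p$, and that $[G^{2q-p}]_t\leq\delta$ if $q\geq p$. Let $\varphi\in W_0^{1,1}(\Om)\cap L^\infty(\Om)$ be such that $\mathcal E(\varphi):=\int_\Om G^{p-2}|\nabla\varphi|^2dx<\infty$. Then, with $\epsilon=C\delta^{1/\max\{s,t\}}$,
\begin{equation}\label{hardyin}
\int_\Om G^{2q-p}\varphi^2\,dx\leq\epsilon^2\mathcal E(\varphi),\qquad\int_\Om G^{q-1}|\nabla\varphi||\varphi|\,dx\leq\epsilon\,\mathcal E(\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Let $b=G^{q-p+1}$, so that $b^s=G^q$ and $b^t=G^{2q-p}\in L^1(\Om)$. If $q<p$ we have $1\leq t<\min\{s,n\}$. So in both cases \eqref{trace2} holds with $\sigma=t$ and $m=\max\{s,t\}$.

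By \eqref{st}, $(2q-p)(2-t)=(2-p)t$. H\"older's inequality therefore shows that $\nabla\varphi\in L^t(\Om)$, and we may apply \eqref{trace2} to $|\varphi|^{2/t}$. With $H=\int_\Om G^{2q-p}\varphi^2dx<\infty$, we obtain
$$H\leq C\delta^{t/m}\int_\Om|\varphi|^{2-t}|\nabla\varphi|^t\,dx\leq C\delta^{t/m}H^{1-t/2}\mathcal E(\varphi)^{t/2}.$$
This is the first inequality. The second follows from it by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of Theorems \ref{comp} and \ref{well}}\label{sec-3}

\begin{proof}[Proof of Theorem \ref{comp}]
In case (ii) we have $|\nabla u_i|\in L^p(\Om)$. Then $\mu_i\in L^1(\Om)+W^{-1,p'}(\Om)$, and so $\mu_i\in\mathfrak M_0(\Om)$ by \cite{BGO}. Thus Lemmas \ref{energy} and \ref{hardy} apply in both cases, and $\epsilon$ can be made as small as we wish by the choice of $\delta_0$. With $w$ and $G$ as in Lemma \ref{energy}, set
$$E(k)=\mathcal E(T_k(w^+)),\qquad S(k)=\int_{\{w\geq k\}}G^{q-1}|\nabla w|\,dx.$$
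The two lemmas give $E(k)\leq C\epsilon E(k)+CkS(k)$ with $E(k)<\infty$. Hence, for small $\epsilon$,
\begin{equation}\label{ES}
E(k)\leq CkS(k).
\end{equation}
Using \eqref{hardyin} once more,
$$S(k)-S(2k)\leq\frac1k\int_{\{0<w<2k\}}G^{q-1}|\nabla w|\,w\,dx\leq\frac\epsilon kE(2k)\leq C\epsilon S(2k).$$
Consequently
\begin{equation}\label{slow}
S(k)\leq(1+C\epsilon)^jS(2^jk),\qquad j=1,2,\dots.
\end{equation}

On the other hand, $S$ decays at a rate that does not depend on $\epsilon$. In case (i),
$$S(k)\leq\int_{\{w\geq k\}}G^q\,dx\leq\|G\|_{L^{\theta q}(\Om)}^q\big(\|w\|_{L^1(\Om)}/k\big)^{1-1/\theta}.$$
In case (ii) we have $\mathcal E(w)\leq\int_\Om G^p<\infty$, and the first inequality in \eqref{hardyin}, with $\varphi=T_k(w^+)$, yields
$$S(k)\leq\Big(\int_{\{w\geq k\}}G^{2q-p}dx\Big)^{1/2}\mathcal E(w)^{1/2}\leq\frac\epsilon k\,\mathcal E(w).$$
Choose $\delta_0$ so that $1+C\epsilon<2^{1-1/\theta}$. Letting $j\to\infty$ in \eqref{slow}, we find $S(k)=0$ for all $k>0$. By \eqref{ES}, $\nabla w^+=0$ a.e. Since $w\in W_0^{1,1}(\Om)$, we conclude that $w\leq0$.
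\end{proof}

\begin{proof}[Proof of Theorem \ref{well}]
We use two more known results. First, in a $C^{1,\alpha}$ domain the renormalized solution of $-\Delta_pv=\nu$ with zero boundary values satisfies
\begin{equation}\label{pointwise}
|\nabla v|^{p-1}\leq C_0\,\II|\nu|\quad\text{a.e. in }\Om.
\end{equation}
See \cite{DZ} for $\frac{3n-2}{2n-1}<p<2$, and \cite{NP3} for $1<p<\frac32$ and for the passage to renormalized solutions. Second, by \cite{MV}, the function $g=\chi_\Om(\II|\mu|)^{s'}$ satisfies
\begin{equation}\label{MV}
[g]_s\leq C[\mu]_s^{s'},\qquad \II g\leq C[\mu]_s^{s'-1}\,\II|\mu|\quad\text{a.e. in }\Om.
\end{equation}

\smallskip
\noindent{\bf 1. Existence.} Let $\mathcal K=\{f\in L^1(\Om):0\leq f\leq(2C_0)^{s'}g\}$. For $f\in\mathcal K$, let $v_f$ be the renormalized solution with datum $\mu+f$. If $c_0$ is small, \eqref{pointwise} and \eqref{MV} give $|\nabla v_f|^{p-1}\leq2C_0\II|\mu|$. Thus $f\mapsto|\nabla v_f|^q$ maps $\mathcal K$ into itself.

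The set $\mathcal K$ is convex and weakly compact. By stability, uniqueness and dominated convergence, the map takes weakly convergent sequences to strongly convergent ones. Schauder's theorem now gives a solution with $|\nabla u|^{p-1}\leq2C_0\II|\mu|$. By \eqref{MV}, $[|\nabla u|^q]_s\leq Cc_0^{s'}$, which is at most $\delta_0$ if $c_0$ is chosen after $\delta_0$.

\smallskip
\noindent{\bf 2. Uniqueness and monotonicity.} For $q=p$ these follow from Theorem \ref{comp}(ii). Let $q<p$, and let $u$ be any solution with $[|\nabla u|^q]_s\leq\delta_0$. By Theorem \ref{comp}(i), it is enough to show that $|\nabla u|\in L^{\theta q}(\Om)$ for some $\theta=\theta(n,p,q,r)>1$. If $s>n$, then $q<\frac{n(p-1)}{n-1}$, and this holds for every renormalized solution.

Suppose that $s\leq n$. Put $V=|\nabla u|^{p-1}\in L^{s'}(\Om)$, $b=|\nabla u|^{q-p+1}$, and $\mathcal Tf=C_0\chi_\Om\II(bf)$. By \eqref{pointwise},
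$$V\leq C_0\II|\mu|+\mathcal TV.$$
Since $1<r'<s\leq n$, \eqref{trace} and duality show that, for small $\delta_0$, the positive operator $\mathcal T$ has norm at most $1/2$ both on $L^{s'}(\Om)$ and on $L^r(\Om)$. Iterating in $L^{s'}(\Om)$, we get $V\leq C_0\sum_{j\geq0}\mathcal T^j(\II|\mu|)$, and this series converges in $L^r(\Om)$. So we may take $\theta=r/s'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-4}

In this section $1<p<2$ and $q>p$, so that $1<s<p<n$. We fix a number $d$ with
\begin{equation}\label{dim}
n-p<d<n-s,
\end{equation}
and we set
$$\kappa=\frac{q-p}{q-p+1}\in(0,1),\qquad\varrho=(1-\kappa)(2-p)\in(0,1).$$
The operator $\mathcal N(v)=\Delta_pv+|\nabla v|^q$ has the scaling property
\begin{equation}\label{scaling}
\mathcal N\big(\rho^{-\kappa}v(\rho\,\cdot)\big)=\rho^s\,\mathcal N(v)(\rho\,\cdot).
\end{equation}

We shall construct a function $u$, put $\mu=-\mathcal N(u)$, and show that $u$ is not an isolated solution. The construction has five parameters, which are chosen in the order
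$$\eta,\quad\beta,\quad h,\quad a,\quad k.$$
The first four belong to $(0,1]$, the number $(\log2)/h$ is an integer, and $k$ is a large integer. We always assume that $a$ is small enough in terms of $h$, and we write $\ell=\eta a$. Constants denoted by $C$ or $c$, and those implicit in $\approx$, depend only on $n,p,q$. Constants denoted by $C_*$ may also depend on $\eta,\beta,h,a$, but not on $k$.

\subsection{Construction of the datum}

Let $\mathbb S$ be the unit sphere, and let $|P|$ denote the surface measure of $P\subset\mathbb S$. The function $\gamma$ below will be the width of the layer between two conducting shells.

\begin{lemma}\label{width}
There are a closed set $P\subset\mathbb S$ with $|P|>0$ and a function $\gamma\in C^\infty(\mathbb S)$ such that
\begin{equation}\label{g1}
\gamma=\ell\ \text{ on }P,\qquad\ell\leq\gamma\leq h/4,\qquad|\nabla\gamma|+\gamma|\nabla^2\gamma|\leq C,
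\end{equation}
\begin{equation}\label{g2}
\int_{\mathbb S\setminus P}\gamma^{1-p}\leq C\eta^{p-1}\ell^{1-p}|P|,
\end{equation}
and, for every ball $B_\rho$,
\begin{equation}\label{g3}
\int_{\mathbb S\cap B_\rho}\gamma^{1-p}\leq C\ell^{1-p}\rho^{n-1}\min\{1,(a/\rho)^{n-1-d}\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $0<d<n-1$, the sphere contains a compact Ahlfors $d$-regular set $F$, for instance a bi-Lipschitz copy of a self-similar Cantor set. Take a maximal $4a$-separated subset of $F$, and let $P$ be the union of the closed caps of radius $a$ centered at its points. Then $|P|\approx a^{n-1-d}$. For $\rho\geq a$, at most $C(\rho/a)^d$ of the caps lie within distance $a$ of a ball $B_\rho$.

Let $D$ be a regularized distance to $P$. Let $\Gamma$ be a smooth function such that $\Gamma=\ell$ on $[0,\ell]$, $\ell\leq\Gamma\leq h/4$, $\Gamma(y)\approx\min\{\ell+y,h\}$ and $|\Gamma'|+y|\Gamma''|\leq C$. Then $\gamma=\Gamma(D)$ satisfies \eqref{g1}, and $\gamma^{1-p}\leq C\,{\rm dist}(\cdot,P)^{1-p}+Ch^{1-p}$.

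We claim that
\begin{equation}\label{g4}
\int_{(\mathbb S\setminus P)\cap B_\rho}\gamma^{1-p}\leq Ca^{n-p-d}\rho^d,\qquad a\leq\rho\leq2.
\end{equation}
The term $h^{1-p}$ is harmless for small $a$, since $n-p-d<0$ and $d<n-1$. We split the integral of ${\rm dist}(\cdot,P)^{1-p}$ into three parts. The points within distance $a$ of a given cap contribute at most $Ca^{n-p}$, because $p<2$. For $y=2^ja\leq\rho$, the points of $\mathbb S\cap B_\rho$ with $y<{\rm dist}(\cdot,P)\leq2y$ form a set of measure at most $Cy^{n-1-d}\rho^d$. They contribute $Cy^{n-p-d}\rho^d$, and the sum over $j\geq0$ converges by \eqref{dim}. The remaining points contribute $C\rho^{n-p}\leq Ca^{n-p-d}\rho^d$. This proves \eqref{g4}.

Since $a^{n-p-d}\approx\eta^{p-1}\ell^{1-p}|P|$, we obtain \eqref{g2}. For $\rho\geq a$, \eqref{g3} follows from \eqref{g4} and $|P\cap B_\rho|\leq Ca^{n-1-d}\rho^d$. For $\rho\leq a$ it follows from $\gamma\geq\ell$.
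\end{proof}

Fix a smooth nondecreasing function $Z$ on $\RR$ with $Z=0$ on $[-\frac12,\frac32]$ and $Z(y+3)=Z(y)+1$. For $x\neq0$ and $\omega=x/|x|$, define $y=U(x)$ by the equation
$$\log|x|=\gamma(\omega)\,y+\big(h-3\gamma(\omega)\big)Z(y).$$
The derivative of the right-hand side in $y$ is at least $\ell$. Hence $U$ is smooth in $\RR^n\setminus\{0\}$ and has no critical points. It vanishes on $\partial B_1$, and $U(e^hx)=U(x)+3$. By \eqref{g1},
\begin{equation}\label{U}
U=\frac{\log|x|}{\gamma(\omega)},\qquad|\nabla U|\approx\gamma^{-1},\qquad|\nabla^2U|\leq C\gamma^{-2}\qquad\text{on }\{-\tfrac12\leq U\leq\tfrac32\}.
\end{equation}
For $j\in\mathbb Z$ we define the layers and the shells
$$\mathcal D_j=\{3j<U<3j+1\},\qquad\mathcal C_j=\{3j+1\leq U\leq3j+3\}.$$
These sets are connected and have smooth boundaries.

For $k\geq2$, let $\chi_k$ be smooth, with $0\leq\chi_k\leq1$, $\chi_k=1$ on $[0,1]$, ${\rm supp}\,\chi_k\subset[-\frac1k,1+\frac1k]$ and $\int|\chi_k'|=2$. With $\varsigma=\kappa(p-1)h$, put
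$$m_k(y)=k^{-1}e^{\varsigma y/3}+\sum_{j\in\mathbb Z}e^{\varsigma j}\chi_k(y-3j).$$
Then $m_k>0$ and $m_k(y+3)=e^\varsigma m_k(y)$. Finally, define $\lambda>0$ by $\lambda^{q-p+1}=\beta\ell^{q-p}$, and set
\begin{equation}\label{u}
u(x)=\lambda\int_{U(x)}^0m_k(y)^{\frac1{p-1}}\,dy,\qquad\mu=-\mathcal N(u).
\end{equation}
The function $u$ is continuous in $\RR^n$ and vanishes on $\partial B_1$. Away from the origin it is smooth and has no critical points, and
\begin{equation}\label{selfsim}
\nabla u(e^hx)=e^{(\kappa-1)h}\nabla u(x),\qquad\mu(e^hx)=e^{-sh}\mu(x).
\end{equation}

\subsection{The capacitary bounds}

The point of the next lemma is that the main terms do not depend on $h$, that is, on the number of layers in a dyadic annulus.

\begin{lemma}\label{capacity}
Let $\varepsilon=(\beta/\eta)^{s-1}$. Then
$$[\mu]_s\leq C\varepsilon+C_*/k,\qquad[|\nabla u|^q]_s\leq C\beta\varepsilon+C_*/k.$$
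\end{lemma}

\begin{proof}
We have
$$-\Delta_pu=\lambda^{p-1}\big(m_k'(U)|\nabla U|^p+m_k(U)\Delta_pU\big),\qquad|\nabla u|^q=\lambda^qm_k(U)^{s'}|\nabla U|^q.$$
Define
$$f_0=\lambda^{p-1}\big(|\chi_k'(U)|+\chi_k(U)\big)\gamma^{-p},\qquad f(x)=\sum_{j\in\mathbb Z}e^{-sjh}f_0(e^{-jh}x).$$
Since $\gamma\geq\ell$, we have $\lambda^q\gamma^{-q}\leq\beta\lambda^{p-1}\gamma^{-p}$. So \eqref{U} and \eqref{selfsim} give
\begin{equation}\label{dom}
|\Delta_pu|\leq Cf+\frac{C_*}k|x|^{-s},\qquad|\nabla u|^q\leq C\beta f+\frac{C_*}k|x|^{-s}.
\end{equation}
As $s<n$, Hardy's inequality gives $[|x|^{-s}]_s\leq C$. It remains to prove that $[f]_s\leq C\varepsilon$.

Let $\nu$ be the restriction of $f\,dx$ to $\{1\leq|x|\leq2\}$. The integral of $f_0$ along the ray through $\omega$ is at most $C\lambda^{p-1}\gamma(\omega)^{1-p}$. Inside this annulus, a ball $B_\rho$ meets the supports of at most $C(1+\rho/h)$ terms of $f$. Moreover $(\lambda/\ell)^{p-1}=(\beta/\ell)^{s-1}=\varepsilon a^{1-s}$. Thus \eqref{g3} yields, for $\rho\leq4$,
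$$\frac{\nu(B_\rho)}{\rho^{n-s}}\leq C\varepsilon\Big(1+\frac\rho h\Big)\min\Big\{\Big(\frac\rho a\Big)^{s-1},\Big(\frac a\rho\Big)^{n-s-d}\Big\}\leq C\varepsilon\min\Big\{\frac\rho a,\frac a\rho\Big\}^{\vartheta}.$$
Here $\vartheta=\frac12\min\{s-1,n-s-d\}$ is positive by \eqref{dim}, and in the last step we used that $a$ is small in terms of $h$. In particular $\nu(\RR^n)\leq C\varepsilon$. It follows that the Wolff potential of $\nu$ is bounded:
$$\int_0^\infty\Big(\frac{\nu(B_\rho(x))}{\rho^{n-s}}\Big)^{\frac1{s-1}}\frac{d\rho}\rho\leq C\varepsilon^{\frac1{s-1}},\qquad x\in\RR^n.$$
By Wolff's inequality \cite[Section 4.5]{AH}, $\|\II(\nu|_K)\|_{L^{s'}}^{s'}\leq C\varepsilon^{1/(s-1)}\nu(K)$ for every compact set $K$. If $\varphi\geq\chi_K$, then $\nu(K)\leq C\|\II(\nu|_K)\|_{L^{s'}}\|\nabla\varphi\|_{L^s}$. Hence $[\nu]_s\leq C\varepsilon$.

By the capacitary strong type inequality and a cut-off,
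$$\int_{\{1\leq|x|\leq2\}}|\varphi|^sf\,dx\leq C\varepsilon\int_{\{\frac12\leq|x|\leq4\}}\big(|\nabla\varphi|^s+|x|^{-s}|\varphi|^s\big)\,dx$$
for all $\varphi\in C_0^\infty(\RR^n)$. Since $(\log2)/h$ is an integer, $f(2x)=2^{-s}f(x)$. We rescale, sum over all dyadic annuli and use Hardy's inequality. This gives $\int|\varphi|^sf\leq C\varepsilon\int|\nabla\varphi|^s$, and so $[f]_s\leq C\varepsilon$.
\end{proof}

\subsection{The linearized operator}

The linearization of $\mathcal N$ at $u$ is $\lambda^{p-2}L_k$, where
$$L_k\psi={\rm div}(\bA_k\nabla\psi)-\bB_k\cdot\nabla\psi,\qquad\bA_k=m_k(U)^{\frac{p-2}{p-1}}\bA,\qquad\bB_k=m_k(U)^{\frac{q-1}{p-1}}\bB,$$
and
$$\bA=|\nabla U|^{p-2}\Big(I+(p-2)\frac{\nabla U\otimes\nabla U}{|\nabla U|^2}\Big),\qquad\bB=q\beta\ell^{q-p}|\nabla U|^{q-2}\nabla U.$$
By \eqref{selfsim},
\begin{equation}\label{coef}
\bA_k(e^hx)=e^{\varrho h}\bA_k(x),\qquad\bB_k(e^hx)=e^{(\varrho-1)h}\bB_k(x).
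\end{equation}
As $k\to\infty$, $\bA_k\to\bA$ and $\bB_k\to\bB$ uniformly in $\mathcal D_0$. In the interior of each shell, $\bB_k\to0$ and the least eigenvalue of $\bA_k$ tends to infinity, locally uniformly. The last statement uses $p<2$.

Let $Y\in C^\infty(\overline{\mathcal D_0})$ be the solution of
$${\rm div}(\bA\nabla Y)=\bB\cdot\nabla Y\ \text{ in }\mathcal D_0,\qquad Y=U\ \text{ on }\partial\mathcal D_0.$$
Its fluxes through the inner and the outer boundary are
$$J_-=\int_{\{U=0\}}\bA\nabla Y\cdot\frac{\nabla U}{|\nabla U|}\,d\mathcal H^{n-1},\qquad J_+=\int_{\{U=1\}}\bA\nabla Y\cdot\frac{\nabla U}{|\nabla U|}\,d\mathcal H^{n-1}.$$
By the maximum principle and Hopf's lemma, $0\leq Y\leq1$ and $J_->0$. We show that a layer amplifies the flux by a factor that is independent of $h$ and $a$.

\begin{lemma}\label{gain}
There are $\eta\in(0,1]$ and $c_1>0$, depending only on $n,p,q$, such that $J_+\geq(1+c_1\beta)J_-$.
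\end{lemma}

\begin{proof}
Let $M=\ell^{1-p}|P|$ and $\|\varphi\|^2=\int_{\mathcal D_0}\bA\nabla\varphi\cdot\nabla\varphi$. Let $\mathcal D'$ be the part of $\mathcal D_0$ where $\omega\in P$. By \eqref{U} and \eqref{g2},
\begin{equation}\label{enU}
\int_{\mathcal D_0}|\nabla U|^p\leq CM,\qquad\int_{\mathcal D_0\setminus\mathcal D'}|\nabla U|^p\leq C\eta^{p-1}M.
\end{equation}
Since $\ell|\nabla U|\leq C$ in $\mathcal D_0$, we have $|\bB|\leq C\beta|\nabla U|^{p-1}$ there. Also $\bA\approx|\nabla U|^{p-2}I$. Thus for every measurable $E\subset\mathcal D_0$,
\begin{equation}\label{drift}
\int_E|\bB||\nabla Y|\leq C\beta\Big(\int_E|\nabla U|^p\Big)^{1/2}\|Y\|.
\end{equation}
Test the equation with $Y-U$, and recall that $|Y-U|\leq1$. By \eqref{enU} and \eqref{drift} this gives $\|Y\|\leq CM^{1/2}$. Multiplying the equation by $1-U$ and integrating by parts, we then find
\begin{equation}\label{Jminus}
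J_-=\int_{\mathcal D_0}\big(\bA\nabla Y\cdot\nabla U-(1-U)\,\bB\cdot\nabla Y\big)\leq CM.
\end{equation}

In $\mathcal D'$ we have $\gamma=\ell$ and $\nabla\gamma=0$, so that $\bB=q\beta\ell^{1-p}|x|^{1-q}\omega$. In polar coordinates,
$$\int_{\mathcal D'}\bB\cdot\nabla Y=q\beta\ell^{1-p}\int_P\int_1^{e^\ell}\rho^{n-q}\,\partial_\rho Y\,d\rho\,d\omega.$$
Along each ray $Y$ goes from $0$ to $1$ and stays in $[0,1]$. An integration by parts shows that the inner integral lies between $1$ and $e^{(n-q)\ell}$, so it is at least $1/2$ for small $a$. By the divergence theorem, \eqref{enU} and \eqref{drift},
$$J_+-J_-=\int_{\mathcal D_0}\bB\cdot\nabla Y\geq\Big(\frac12-C\eta^{\frac{p-1}2}\Big)\beta M\geq\frac14\beta M,$$
provided $\eta$ is small. Together with \eqref{Jminus}, this proves the lemma.
\end{proof}

We fix $\eta$ as in Lemma \ref{gain}. Given $\beta$, we choose $h$ so small that $e^{nh}<1+c_1\beta$, and then we fix $a$. Thus
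\begin{equation}\label{amplify}
J_+>e^{nh}J_-.
\end{equation}

\begin{proposition}\label{barrier}
For every sufficiently large $k$ there are $\psi_k\in C^\infty(\RR^n\setminus\{0\})$ and $b_k>0$ such that
$$b_k|x|\leq\psi_k(x)\leq b_k^{-1}|x|,\qquad L_k\psi_k(x)\leq-b_k|x|^{\varrho-1}.$$
\end{proposition}

\begin{proof}
By \eqref{coef}, $\phi\mapsto|x|^{1-\varrho}L_k(|x|\phi)$ is an elliptic operator with smooth coefficients on the compact connected manifold obtained from $\RR^n\setminus\{0\}$ by identifying $x$ with $e^hx$. By the Krein--Rutman theorem it has a positive eigenfunction. Thus there are $\psi_k>0$ and $\Lambda_k\in\RR$ such that
$$-L_k\psi_k=\Lambda_k|x|^{\varrho-2}\psi_k,\qquad\psi_k(e^hx)=e^h\psi_k(x).$$
It suffices to show that $\Lambda_k>0$ for large $k$. Suppose instead that $L_k\psi_k\geq0$ along a subsequence, and normalize $\|\psi_k\|_{L^2(\mathcal D_0\cup\mathcal C_0)}=1$.

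\smallskip
\noindent{\bf 1. Passage to perfect conductors.} Call $\varphi\in W^{1,2}\cap L^\infty$ \emph{admissible} if it is nonnegative, has compact support in $\RR^n\setminus\{0\}$, and is constant on every shell $\mathcal C_j$. Test the inequality $L_k\psi_k\geq0$ with $\varphi^2\psi_k$, where $\varphi$ is smooth and admissible. On the support of $\varphi$, the matrices $\bA_k$ are bounded below and the fields $\bB_k$ are bounded, uniformly in $k$. The matrices $\bA_k$ are also uniformly bounded above where $\nabla\varphi\neq0$. Hence
$$\sup_k\int\varphi^2\,\bA_k\nabla\psi_k\cdot\nabla\psi_k\,dx<\infty.$$
So a subsequence converges, weakly in $W^{1,2}_{\rm loc}(\RR^n\setminus\{0\})$ and strongly in $L^2_{\rm loc}$, to a function $\psi\geq0$. This function is not identically zero, it satisfies $\psi(e^hx)=e^h\psi(x)$, and $\nabla\psi=0$ in the shells. Thus $\psi=e^{jh}c$ on $\mathcal C_j$ for some number $c\geq0$.

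Let $\bA_\infty,\bB_\infty$ denote the limits of $\bA_k,\bB_k$ in the layers, and put
$$\mathcal B(v,\varphi)=\sum_j\int_{\mathcal D_j}\big(\bA_\infty\nabla v\cdot\nabla\varphi+\varphi\,\bB_\infty\cdot\nabla v\big)\,dx.$$
In the shells, $\bB_k\to0$ in $L^2$ and admissible functions have zero gradient. Passing to the limit, we get
\begin{equation}\label{sub}
\mathcal B(\psi,\varphi)\leq0\quad\text{for all admissible }\varphi.
\end{equation}

\smallskip
\noindent{\bf 2. Replacement by a solution in the layers.} Let $\Psi$ be equal to $\psi$ on the shells, and let it solve ${\rm div}(\bA_\infty\nabla\Psi)=\bB_\infty\cdot\nabla\Psi$ in each layer, with the same boundary values as $\psi$. Then $\Psi(e^hx)=e^h\Psi(x)$, and
$$\Psi=ce^{-h}+c(1-e^{-h})Y\quad\text{in }\mathcal D_0.$$
By \eqref{sub} and the weak maximum principle, $z:=\Psi-\psi\geq0$. In particular $c>0$, for otherwise $\psi$ would vanish identically.

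Fix a smooth admissible $\varphi$ which equals $1$ on $\mathcal C_0$ and vanishes outside $\mathcal D_0\cup\mathcal C_0\cup\mathcal D_1$. For $\epsilon>0$ the function $\varphi_\epsilon=\varphi\,(1-z/\epsilon)^+$ is admissible, and $\varphi-\varphi_\epsilon\in W_0^{1,2}(\mathcal D_0\cup\mathcal D_1)$. Therefore
$$\mathcal B(\Psi,\varphi)=\mathcal B(\Psi,\varphi_\epsilon)\leq\mathcal B(z,\varphi_\epsilon)\leq C_*\int_{(\mathcal D_0\cup\mathcal D_1)\cap\{0<z<\epsilon\}}|\nabla z|\,dx.$$
In the first inequality we used \eqref{sub}. In the second we dropped the nonpositive term $-\epsilon^{-1}\int_{\{z<\epsilon\}}\varphi\,\bA_\infty\nabla z\cdot\nabla z$. Letting $\epsilon\to0$, we obtain $\mathcal B(\Psi,\varphi)\leq0$.

\smallskip
\noindent{\bf 3. Balance of flux.} By the divergence theorem, $\mathcal B(\Psi,\varphi)$ is the flux of $\Psi$ through $\{U=1\}$ minus its flux through $\{U=3\}$. By \eqref{coef}, the latter is $e^{(n-1+\varrho)h}$ times the flux through $\{U=0\}$. Hence
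$$\mathcal B(\Psi,\varphi)=c(1-e^{-h})\big(J_+-e^{(n-1+\varrho)h}J_-\big).$$
This is positive by \eqref{amplify}, since $\varrho<1$. The contradiction completes the proof.
\end{proof}

\subsection{The family of solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\delta\in(0,1)$, choose $\beta$ so that $\varepsilon=(\beta/\eta)^{s-1}$ is a small fixed multiple of $\delta$. Then $\beta\varepsilon=\eta\varepsilon^{s'}$. Fix $h$ and $a$ as above. Then fix $k$ so large that Proposition \ref{barrier} applies and that, by Lemma \ref{capacity},
\begin{equation}\label{small0}
[\mu]_s\leq\delta,\qquad[|\nabla u|^q]_s\leq C\delta^{s'}.
\end{equation}
From now on, $C'$ denotes constants that may depend on all five parameters.

Let $R=\{\frac12\leq|x|\leq1\}$. Let $X$ and $X'$ be the Banach spaces of functions on $\overline{B_1}\setminus\{0\}$ with the norms
$$\|w\|_X=\sup_{0<\rho\leq1}\rho^{-1}\|w(\rho\,\cdot)\|_{C^{2,1/2}(R)},\qquad\|g\|_{X'}=\sup_{0<\rho\leq1}\rho^{1-\varrho}\|g(\rho\,\cdot)\|_{C^{0,1/2}(R)}.$$
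Elements of $X$ are Lipschitz and tend to zero at the origin.

\smallskip
\noindent{\bf 1. The linear problem.} For $g\in X'$ and $\tau\in\RR$ there is a unique $w\in X$ such that
\begin{equation}\label{linear}
\lambda^{p-2}L_kw=g\ \text{ in }B_1\setminus\{0\},\qquad w=-\tau\ \text{ on }\partial B_1,
\end{equation}
and $\|w\|_X\leq C'(\|g\|_{X'}+|\tau|)$.

To see this, solve the equation in $B_1\setminus\overline{B_\rho}$ with $w=-\tau$ on $\partial B_1$ and $w=0$ on $\partial B_\rho$. The operator $L_k$ has no zeroth order term. Comparison with multiples of the function $\psi_k$ from Proposition \ref{barrier} therefore gives $|w|\leq C'(\|g\|_{X'}+|\tau|)|x|$, uniformly in $\rho$. By \eqref{coef}, the Schauder estimates are uniform on rescaled annuli. Letting $\rho\to0$, we obtain a solution of \eqref{linear} with the stated bound. Uniqueness follows from the maximum principle, since elements of $X$ vanish at the origin.

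\smallskip
\noindent{\bf 2. The nonlinear problem.} Put $\mathcal Q(w)=\mathcal N(u+w)-\mathcal N(u)-\lambda^{p-2}L_kw$. By \eqref{selfsim}, the functions $u^\rho=\rho^{-\kappa}(u(\rho\,\cdot)-u(0))$, $0<\rho\leq1$, form a compact subset of $C^{2,1/2}(R)$, and their gradients do not vanish. Near this set, $\mathcal N$ is a smooth map from $C^{2,1/2}(R)$ to $C^{0,1/2}(R)$, with bounded second derivative. By \eqref{scaling},
$$\mathcal N(u+w)(\rho\,\cdot)=\rho^{-s}\mathcal N\big(u^\rho+\rho^{1-\kappa}\,\rho^{-1}w(\rho\,\cdot)\big).$$
Since $1-\kappa-s=\varrho-1$ and $\rho^{1-\kappa}\leq1$, it follows that
$$\|\mathcal Q(w_1)-\mathcal Q(w_2)\|_{X'}\leq C'(\|w_1\|_X+\|w_2\|_X)\|w_1-w_2\|_X$$
when $w_1,w_2$ are small in $X$. We apply the contraction principle to \eqref{linear} with $g=-\mathcal Q(w)$. For small $|\tau|$ this gives $w_\tau\in X$ such that
$$\mathcal N(u+w_\tau)=\mathcal N(u)\ \text{ in }B_1\setminus\{0\},\qquad w_\tau=-\tau\ \text{ on }\partial B_1,\qquad\|w_\tau\|_X\leq C'|\tau|.$$

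\smallskip
\noindent{\bf 3. Conclusion.} Set $u_\tau=u+w_\tau+\tau$. This function is continuous, it vanishes on $\partial B_1$, and $u_\tau(0)=u(0)+\tau$. It solves $-\Delta_pu_\tau=|\nabla u_\tau|^q+\mu$ in $B_1\setminus\{0\}$. Its gradient does not vanish, so it is smooth in $\overline{B_1}\setminus\{0\}$.

By \eqref{selfsim}, $|\nabla u_\tau|^q+|\mu|\leq C'|x|^{-s}$ and $|\nabla u_\tau|^{p-1}\leq C'|x|^{1-s}$. Since $s<n$, we have $u_\tau\in W_0^{1,q}(B_1)$, and the flux of $u_\tau$ through $\partial B_\rho$ tends to zero with $\rho$. Thus the equation holds in $B_1$ in the sense of distributions. A distributional solution in $W_0^{1,p}(B_1)$ with an integrable right-hand side is a renormalized solution.

Finally, $|\nabla u_\tau-\nabla u|\leq C'|\tau|$. So \eqref{small} follows from \eqref{small0} for $|\tau|\leq\tau_0$, provided $\tau_0$ is small enough.
\end{proof}

\end{document}
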